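# Geometricity of moduli stacks of algebraic structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ and $Q$ be dg properads over a field of characteristic zero, with $Q$ finite-dimensional in each arity. Yalin proved that the stack of morphisms $P\to Q$ is an affine derived scheme when $P$ is connective and $Q$ lies in degree $0$. He expected it to be a higher Artin stack whenever $Q$ has finite amplitude. We show that this fails, even for a finitely presented properad, and that it becomes true if smooth atlases are replaced by flat ones. For all $P$ and $Q$ we give a necessary and sufficient condition for geometricity with flat atlases. We also give necessary and sufficient conditions for the stack to be affine or $n$-Artin. These apply to structures on any perfect complex, for any connective or positively weight-graded $P$.

## 1. Introduction

### 1.1 Setting

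Let $k$ be a field of characteristic zero. Gradings are cohomological, and *connective* means $H^{>0}=0$. Stacks are étale stacks on connective cdgas, as in [TV, §2.2], and $t_0$ denotes restriction to ordinary algebras. For any cdga $B$, connective or not, $\operatorname{Spec}B$ is the stack $A\mapsto\operatorname{Map}(B,A)$. *Affine* means the spectrum of a connective cdga.

We use the definition of geometric stacks in [TV, 1.3.3.1], with the index raised by one, for either smooth or flat maps.

- A stack is $0$-geometric if it is affine.
- For $n\ge1$, a stack is $n$-geometric if its diagonal is $(n-1)$-geometric and it has an *atlas*: a cover by affines along smooth (resp. flat) $(n-1)$-geometric maps.
- A map is $n$-geometric if its base change to every affine $T$ is. It is then smooth (resp. flat) if each such base change has an atlas that is smooth (resp. flat) over $T$.

We say **$n$-Artin** in the smooth case and **flat $n$-geometric** in the flat case. *Artin* and *flat-geometric* mean that this holds for some $n$.

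Fix a coloured operad $\mathcal O$ in vector spaces. For suitable $\mathcal O$, the dg $\mathcal O$-algebras are dg operads, cyclic or modular operads, properads, props, wheeled props, or algebras of a classical type. For each colour $c$ fix a finite group $G_c$ acting through unary operations. For properads, $c=(m,l)$ and $G_c=\Sigma_m\times\Sigma_l$.

Let $F(E)=\bigoplus_rF^{(r)}(E)$ be the free algebra on graded $G_c$-modules $E(c)$, decomposed by the number of generators. An algebra $P=(F(E),d)$ is *cellular* if $E=\bigoplus_{j\geq1}E_j$ with $dE_j\subset F(E_{<j})$. Cellular algebras are cofibrant, and every algebra has a cellular resolution [H].

Throughout, $P$ is cellular, $Q$ is a dg $\mathcal O$-algebra with every $Q(c)$ of finite total dimension, and
$$X=\underline{\operatorname{Map}}(P,Q):\quad A\longmapsto \operatorname{Map}(P,Q\otimes A).$$
This stack depends only on the quasi-isomorphism types of $P$ and $Q$. For $Q=\operatorname{End}_W$ it is the moduli stack of $P$-algebra structures on $W$. For operads, properads and props, a perfect complex $W$ may be replaced by its cohomology [F], so that $Q$ has zero differential.

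Put
$$V=\bigoplus_c E(c)\otimes_{G_c}Q(c)^\vee .$$
A morphism $x:P\to Q\otimes A$ has a cotangent complex $L_x=(V\otimes A,d_x)$, characterized by
$$\operatorname{Hom}_A(L_x,M)=\operatorname{Der}_x(P,Q\otimes M).$$
Strict morphisms over ordinary algebras $A$ form an affine scheme $\operatorname{Spec}R$, the Maurer–Cartan scheme. Let $\mathbb L$ be the cotangent complex of the universal morphism $P\to Q\otimes R$.

### 1.2 Previous results

Yalin [Y1, Corollary 0.8] proved that $X$ is represented by an unbounded cdga. He also proved that $X$ is affine if $P$ is non-positively graded and $Q$ lies in degree $0$. For algebras over operads, results of this kind are due to Ciocan-Fontanine–Kapranov [CK], Toën–Vezzosi [TV] and Muro [Mu].

Representability by an unbounded cdga does not by itself make $X$ geometric. Yalin expected $X$ to be a higher Artin stack when the $Q(c)$ have a given finite amplitude [Y1, Remark 0.9 and §4.4]. His survey [Y2] states the weaker expectation that $X$ is an $n$-Artin ind-stack.

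Related stacks are known to be geometric under finiteness hypotheses. Examples are modules over homotopically finitely presented algebras [TVa], [AG, Theorem 5.8], and Maurer–Cartan elements in associative settings [Be], [BG]. Polishchuk [Po] represents gauge classes of minimal $A_\infty$-structures by an affine scheme under a Hochschild vanishing condition. To my knowledge, Yalin's expectations were unresolved, and no necessary and sufficient condition for the geometricity of $X$ was known.

### 1.3 New results

**Theorem A.** *Let $P$ and $Q$ be arbitrary, and let $n\ge0$.*

1. *$X$ is flat-geometric if and only if $H^i(\mathbb L)=0$ for $i\gg0$. More precisely, $H^{>n}(\mathbb L)=0$ if and only if $t_0X$ is $n$-truncated, and then $X$ is flat $(n+2)$-geometric.*
2. *If $V^{>n}=0$, then $X$ is flat $n$-geometric. If also $\dim V^{>0}<\infty$, then $X$ is $n$-Artin.*

Call $P$ *quasi-minimal* if there is a decomposition $E=\bigoplus_{j\ge1}E'_j$ with
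$$dE'_j\subset F^{(1)}(E'_j)\oplus F^{(\ge2)}(E'_{<j}).$$
Minimal models are quasi-minimal. So is any $P$ whose generators have positive weights preserved by $d$. This includes the cobar construction $\Omega(C)$ on a connected weight-graded coproperad, and hence the Koszul resolutions of quadratic properads.

A complex $L$ over a ring $S$ is *$1$-pseudo-coherent* if it receives a map from a perfect complex with connective cone [SP, Tag 064N]. For noetherian $S$, this says that $\bigoplus_{i>0}H^i(L)$ is finitely generated.

**Theorem B.** *Assume one of the following.*

* **(M)** *$P$ is quasi-minimal. Put $S=k$, and let $s:P\to Q$ be the morphism killing $E$.*
* **(C)** *$E$ lies in degrees $\le0$ and $Q$ has zero differential. Let $\operatorname{Spec}S$ be the scheme of morphisms $H^0P\to Q^0$, and let $s:P\to Q^0\otimes S\subset Q\otimes S$ be the universal morphism.*

*Then, for every $n\geq 0$:*

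1. *$X$ is flat $n$-geometric if and only if $H^{>n}(L_s)=0$. In particular, $X$ is affine if and only if $H^{>0}(L_s)=0$.*
2. *$X$ is Artin if and only if $L_s$ is $1$-pseudo-coherent. It is then $n$-Artin if and only if $H^{>n}(L_s)=0$.*

For example, let $P=\Omega(C)$ with $C$ connected and weight-graded, and let $\mathfrak g=\operatorname{Hom}_\Sigma(\overline C,Q)$ be the untwisted convolution Lie algebra. Then $L_s^\vee=\mathfrak g[1]$, so
$$X\text{ is Artin}\iff\dim H^{\le0}(\mathfrak g)<\infty,\qquad X\text{ is affine}\iff H^{\le0}(\mathfrak g)=0 .$$

The next result settles Yalin's expectations.

**Corollary C.** *Let $n\ge1$. Suppose that $E$ lies in degrees $\le0$ and $Q$ in degrees $\ge-n$.*

1. *$X$ is flat $n$-geometric.*
2. *If $E^{>-n}$ has finite total dimension, then $X$ is $n$-Artin. If $P$ is a minimal properad, this condition is also necessary for $X$ to be Artin for all such $Q$.*
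3. *There is an example in which $P$ resolves a finitely presented properad concentrated in degree $0$, $Q$ has total dimension $2$, and $X$ is not Artin. This $X$ is not even a filtered colimit of $m$-Artin stacks for any fixed $m$.*

**Corollary D.** *Let $W$ be a finite-dimensional graded vector space. The stacks of (non-unital) homotopy structures on $W$ behave as follows.*

| Structure | Artin if and only if | Flat-geometric if and only if |
|---|---|---|
| $A_\infty$ | $W^{\ge1}=0$ | $W^{\ge2}=0$ |
| $C_\infty$ | $W^{\ge1}=0$ or $\dim W\le1$ | $W^{\ge2}=0$ or $\dim W\le1$ |
| $L_\infty$ | $W^i=0$ for odd $i\ge1$ | $W^i=0$ for odd $i\ge3$ |
| associative bialgebra | $W=W^0$ | $W^i=0$ for $i\ne-1,0,1$ |
| Lie bialgebra, involutive or not | $W^i=0$ for odd $i$ | $W^i=0$ for odd $i\neq\pm1$ |

Section 6 shows that neither hypothesis in (C) can be dropped. In particular, the Artin criterion does not extend to all pairs $(P,Q)$.

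## 2. The representing algebra

A map of cdgas $A\to B$ is a *cell extension with generators $V$* if $B=(A\otimes\operatorname{Sym}V,d)$ and $V$ has a well-ordered homogeneous basis with $dv_\alpha\in A[v_\beta:\beta<\alpha]$. Such a map is a cofibration, $B$ is semi-free as an $A$-module, and pushouts along it are homotopy pushouts.

The following is an explicit form of Yalin's representability theorem; compare [CK], [BKR].

**Lemma 2.1.** *$X=\operatorname{Spec}B$ for a cell extension $B=(\operatorname{Sym}V,d)$ of $k$.*

*Proof.* Ignore differentials first. Maps $F(E)\to Q\otimes A$ correspond to linear maps $V\to A$, so there is a universal map $\rho:F(E)\to Q\otimes\operatorname{Sym}V$. Define a derivation $d$ of $\operatorname{Sym}V$ by
$$(1\otimes d)\rho(e)=\rho(de)-(d_Q\otimes1)\rho(e)\qquad(e\in E).\tag{1}$$
Then $\rho$ intertwines the derivations. Hence $(1\otimes d^2)\rho=0$, so $d^2=0$. By (1), $\operatorname{Hom}(P,Q\otimes A)=\operatorname{Hom}(B,A)$ for every cdga $A$.

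Let $V_j\subset V$ correspond to $E_j$. Then $dV_j\subset V_j\oplus\operatorname{Sym}V_{<j}$, and the first component $\delta$ is induced by $d_Q$. Listing a basis of $\ker\delta$ first in each $V_j$ shows that $B$ is a cell extension.

Tensoring with the polynomial forms $\Omega_\bullet$ gives simplicial frames in both categories (see [Y1, Proposition 2.5]). Therefore
$$X(A)=\operatorname{Hom}(P,Q\otimes A\otimes\Omega_\bullet)=\operatorname{Hom}(B,A\otimes\Omega_\bullet)=\operatorname{Map}(B,A).\qquad\square$$

For the rest of this section, $B$ is any cell extension of $k$ and $Z=\operatorname{Spec}B$. For $x:B\to A$ put $L_x=\Omega^1_B\otimes_BA$. This module is semi-free, and
$$\operatorname{fib}_x\big(Z(A\oplus M)\to Z(A)\big)\simeq\operatorname{Map}_A(L_x,M).\tag{2}$$
The same formula holds for non-connective $M$, with $\operatorname{Map}(B,-)$ in place of $Z$.

Let $R$ be the quotient of $B$ by the dg ideal generated by the generators of nonzero degree, and put $\mathbb L=\Omega_B^1\otimes_BR$. Every map from $B$ to an ordinary algebra $A$ factors uniquely through $R$, and then $L_x=\mathbb L\otimes^{\mathbf L}_RA$. For $Z=X$ these are the objects of §1.1.

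**Lemma 2.2.** *For $n\ge0$ the following are equivalent:*

- *$t_0Z$ is $n$-truncated;*
- *$H^{>n}(\mathbb L)=0$;*
- *$H^{>n}(L_x)=0$ at every point $x$ over an ordinary algebra.*

*Proof.* For an injective $R$-module $M$ and $i\ge 0$ we have $\pi_i\operatorname{Map}_R(\mathbb L,M)=\operatorname{Hom}_R(H^i\mathbb L,M)$. By (2), the first condition therefore implies the second. The second implies the third by base change.

Spheres are formal, so for $i\geq 1$ the cotensor $A^{S^i}$ is the trivial square-zero extension $A\oplus A[-i]$. Hence
$$\pi_i(Z(A),x)\cong\operatorname{Hom}_{D(A)}(L_x,A[-i]).$$
For ordinary $A$ and $i>n$, the third condition makes this zero. $\square$

We use a theorem of Lurie [TV, Theorem C.0.9], which has no finiteness hypotheses. A stack $Z$ is Artin provided that:

- $t_0Z$ is Artin;
- $Z(A)\simeq\lim_m Z(\tau^{\ge-m}A)$ for all $A$;
- $Z$ preserves the pullback squares defining square-zero extensions;
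- at each point, the left side of (2), as a functor of connective $M$, is corepresented by a cohomologically bounded above module, compatibly with base change.

We also use the standard fact that an Artin stack is $n$-Artin if and only if its truncation is.

**Lemma 2.3.** *Let $B$ be any cdga. If $t_0\operatorname{Spec}B$ is $n$-Artin, then so is $\operatorname{Spec}B$. In particular, if $t_0\operatorname{Spec}B$ is affine, then so is $\operatorname{Spec}B$.*

*Proof.* We may assume that $B$ is a cell extension of $k$. Since $\operatorname{Map}(B,-)$ preserves limits, only the last condition needs proof. The point is that $L_x$ need not be bounded above when $A$ is not ordinary.

Put $A_m=\tau^{\ge-m}A$ and $N_m=L_x\otimes^{\mathbf L}_AA_m$. The stack $t_0\operatorname{Spec}B$ is $n$-truncated, so $N_0\in D^{\le n}$ by Lemma 2.2. The fibre of $N_{m+1}\to N_m$ is
$$N_0\otimes^{\mathbf L}_{A_0}H^{-m-1}(A)[m+1]\in D^{\le n-m-1}.$$
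Thus $N=\operatorname{holim}N_m$ lies in $D^{\le n}$, and the cone of $N\to N_m$ lies in $D^{\le n-m-2}$. The same bound holds for the cone of
$$N_0\longrightarrow N_m\otimes^{\mathbf L}_AA_0=N_0\otimes^{\mathbf L}_{A_0}(A_0\otimes^{\mathbf L}_AA_m).$$
Letting $m$ grow, we see that the cone $K$ of $L_x\to N$ satisfies $K\otimes_A^{\mathbf L}A_0=0$.

Hence $\mathbf R\operatorname{Hom}_A(K,M)=0$ when $M$ has a single cohomology group. By Postnikov towers, it vanishes for all connective $M$. So $N$ corepresents (2) on connective modules. A bounded above module is determined by the functor it corepresents on connective modules, which gives compatibility with base change. $\square$

## 3. Atlases, and the proof of Theorem A

In this section $A$ is a cdga concentrated in degrees $\le0$, $A\to B$ is a cell extension with generators $V$, and $Z=\operatorname{Spec}B$. We obtain an atlas by setting the positive-degree generators to zero. This is a nonlinear version of the usual cover of a linear stack [TVa], [Mo].

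**Lemma 3.1.** *The ideal $(V^{>0})\subset B$ is a dg ideal. Put $U=\operatorname{Spec}B/(V^{>0})$, which is affine. Then every point $\operatorname{Spec}A'\to Z$ lifts to $U$. Moreover, $U\times_Z\operatorname{Spec}A'$ is the spectrum of a cell extension of $A'$ with generators $V^{>0}[1]$.*

*Proof.* Let $I_\alpha\subset B$ be generated by the $v_\beta$ of positive degree with $\beta<\alpha$. If $|v_\alpha|>0$, then $dv_\alpha$ has positive degree, so it lies in $I_\alpha$. Hence all the $I_\alpha$, and their union $(V^{>0})$, are dg ideals.

A point of $Z$ is represented by a strict map $B\to A'$ with $A'$ concentrated in degrees $\le0$, since $B$ is cofibrant over $A$. Such a map kills $V^{>0}$, so the point lifts to $U$.

We now construct cell extensions $B\to B'_\alpha$ with surjective quasi-isomorphisms $B'_\alpha\to B/I_\alpha$. Start with $B$, take unions at limit ordinals, and change nothing at step $\alpha$ if $|v_\alpha|\le0$.

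Suppose $v=v_\alpha$ has positive degree. It is a cocycle in $B/I_\alpha$, so $B/I_\alpha$ is a cell extension of $A\otimes k[v]$. Tensoring with it over $k[v]$ therefore preserves quasi-isomorphisms. Apply this to $k[v,w]\to k$, where $dw=v$. We get a surjective quasi-isomorphism
$$(B/I_\alpha)[w]\longrightarrow B/I_{\alpha+1}.$$
Lift $v$ to a cocycle $z\in B'_\alpha$, and put $B'_{\alpha+1}=B'_\alpha[w]$ with $dw=z$. The surjection $B'_\alpha[w]\to(B/I_\alpha)[w]$ is a quasi-isomorphism, as one sees by filtering by powers of $w$. This completes the step.

The union $B'$ is a cell extension of $B$ with generators $V^{>0}[1]$, and it is quasi-isomorphic to $B/(V^{>0})$ under $B$. The fibre product in question is $\operatorname{Spec}(B'\otimes_BA')$. $\square$

Say that a stack $Z$ has property $D_0$ if $t_0Z$ is affine. Say that it has $D_n$ if $T\times_ZT'$ has $D_{n-1}$ for all affines $T,T'$ over $Z$. This depends only on $t_0Z$. By induction, a flat $n$-geometric stack has $D_n$, and $D_n$ implies that $t_0Z$ is $n$-truncated.

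**Proposition 3.2.** *Let $n\ge0$.*

1. *If $V^{>n}=0$, or if $Z$ has $D_n$, then $Z$ is flat $n$-geometric. If in addition $V^{<0}=0$, then $Z$ is flat over $A$.*
2. *If $V^{>n}=0$ and $\dim V^{>0}<\infty$, then $Z$ is $n$-Artin. If in addition $V^{<0}=0$ and $\dim V^0<\infty$, then $Z$ is smooth over $A$.*

*Proof.* If $V^{<0}=0$, then $U=\operatorname{Spec}A[V^0]$ is an affine space over $A$. It is flat over $A$, and smooth if $\dim V^0<\infty$. We argue by induction on $n$.

Let $n=0$. If $V^{>0}=0$, then $Z=U$. If $Z$ has $D_0$, it is affine by Lemma 2.3. Then $U\to Z$ has a section by Lemma 3.1, so $Z$ is a retract of $U$ over $A$. It is therefore flat over $A$ whenever $U$ is.

Let $n\ge1$, and let $T=\operatorname{Spec}A'\to Z$ be a point. By Lemma 3.1, $U\times_ZT$ comes from a cell extension of $A'$ with generators $V^{>0}[1]$, all of degree $\ge0$. Each hypothesis on $Z$ at level $n$ gives the same hypothesis on $U\times_ZT$ at level $n-1$. In case 2 there are only finitely many generators. By induction, $U\to Z$ is $(n-1)$-geometric and flat, respectively smooth. It is a cover by Lemma 3.1.

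Given two points $T\rightrightarrows Z$, lift the first to $U$. Then $T\times_ZT=T\times_U(U\times_ZT)$ is affine over $U\times_ZT$. The base change of the diagonal of $Z$ is $(T\times_ZT)\times_{T\times T}T$. It is again affine over $U\times_ZT$, hence $(n-1)$-geometric.

Thus $Z$ is $n$-geometric with atlas $U$. The assertions about $Z\to\operatorname{Spec}A$ follow from the first paragraph. $\square$

*Proof of Theorem A.* Part 2 is Proposition 3.2 for $A=k$. For part 1, Lemma 2.2 gives the equivalence with truncatedness, and flat-geometric stacks have truncated $t_0$. By Proposition 3.2, it remains to show that $X$ has $D_{n+2}$ if $t_0X$ is $n$-truncated.

We claim that a classical stack $Y$ has $D_{m+2}$ if it admits an $m$-truncated map to an affine scheme $Y_0$. For $m=-2$ the map is an equivalence. For $m>-2$, the map $T\times_YT'\to T\times_{Y_0}T'$ is a base change of the relative diagonal. It is therefore $(m-1)$-truncated, and its target is affine. The claim follows by induction. Apply it to $t_0X\to\operatorname{Spec}k$. $\square$

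## 4. The Artin criterion

### 4.1 Necessary conditions

**Lemma 4.1.**

1. *The cotangent complex of an Artin stack at a point over an ordinary algebra is $1$-pseudo-coherent.*
2. *If $t_0X$ is a filtered union of Artin substacks, then $X$ is Artin.*
3. *Suppose $X$ is a filtered colimit of $m$-Artin stacks $X_\lambda$, with $m$ fixed and arbitrary transition maps. Then $\dim H^i(L_x)<\infty$ for all $x\in X(k)$ and $i\ge1$.*

*Proof.* (1) Let $x$ be an $A$-point of an Artin stack $Z$. The property descends along faithfully flat maps [SP, Tag 064N]. We may therefore assume that $x$ lifts to a smooth affine chart $Y\to Z$. Consider the triangle
$$L_{Y/Z}|_A[-1]\longrightarrow L_x\longrightarrow L_Y|_A .$$
The first term is perfect by smoothness [TV, §2.2.5], and the last is connective.

(2) By quasi-compactness, the cover $\operatorname{Spec}R\to t_0X$ factors through one of the substacks. That substack is then all of $t_0X$, and Lemma 2.3 applies.

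(3) Étale descent for $m$-truncated stacks involves only finite limits, so the colimit is computed objectwise on ordinary algebras. Lift $x$ to compatible points $x_\lambda$ for large $\lambda$. Applying $\pi_i$ to (2) gives
$$\operatorname{Hom}(H^iL_x,M)=\operatorname{colim}_\lambda\operatorname{Hom}(H^iL_{x_\lambda},M),$$
naturally in the vector space $M$. Taking the identity of $M=H^iL_x$ exhibits $H^iL_x$ as a retract of some $H^iL_{x_\lambda}$. The latter is finite-dimensional by (1). $\square$

### 4.2 Changing the generators

The next result is a version of Sullivan's minimal model construction over a ring.

**Proposition 4.2.** *Let $S$ be an ordinary $k$-algebra. Let $S\to B$ be a cell extension with generators $V=\bigoplus_{j\ge1}V_j$ such that*
$$dV_j\subset(S\otimes V_j)\oplus(S\otimes\operatorname{Sym}^{\ge2}V_{<j}).\tag{3}$$
*Let $M_j$ be $S\otimes V_j$ with the linear part of $d$, and put $L=\bigoplus_j M_j$.*

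*If $H^{>n}(L)=0$, with $n\geq 0$, then $B$ is quasi-isomorphic to a cell extension of $S$ with generators in degrees $\le n$. If $L$ is also $1$-pseudo-coherent, this extension can be chosen with finitely many generators of positive degree.*

*Proof.* The complex $L$ is semi-free, so its summands $M_j$ are cofibrant. Choose quasi-isomorphisms $q_j:M'_j\to M_j$, where $M'_j$ is a complex of free modules in degrees $\le n$. They are homotopy equivalences.

Suppose $L$ is $1$-pseudo-coherent. A map from a perfect complex to $L$ factors through finitely many summands, and the other summands are retracts of its cone. Hence almost all $M_j$ are connective. For these we take $M_j'$ in degrees $\le0$.

Each remaining $M_j$ is $1$-pseudo-coherent, being a summand of $L$. Its top cohomology, in degree $i\ge1$ say, is therefore finitely generated. Choose a map $S^r[-i]\to M_j$ that is surjective on $H^i$. The cone is again $1$-pseudo-coherent, and its top cohomology lies in a lower degree. Iterate, allowing free modules of arbitrary rank once the cone is connective. This gives $M_j'$ of finite rank in positive degrees. So $\bigoplus_j M'_j$ has finite total rank in positive degrees.

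Let $B_j\subset B$ be generated over $S$ by $V_{\le j}$. We construct compatible quasi-isomorphisms $f:B'_j\to B_j$, starting with $B'_0=S$. The nonlinear part of $d$ is a degree $1$ cocycle $\theta\in\operatorname{Hom}_S(M_j,B_{j-1})$. Since $M'_j$ is cofibrant, there are a degree $1$ cocycle $\theta'\in\operatorname{Hom}_S(M'_j,B'_{j-1})$ and a degree $0$ map $h:M'_j\to B_{j-1}$ with
$$f\theta'-\theta q_j=dh-hd.$$
Put $B'_j=B'_{j-1}\otimes_S\operatorname{Sym}_SM'_j$, with differential $d+\theta'$ on $M'_j$. Ordering the new generators by decreasing degree shows that this is a cell extension.

Extend $f$ by $q_j+h$ on $M'_j$. The displayed identity says that $f$ is a chain map. Filter by polynomial degree in the new generators. The associated graded map is $f\otimes\operatorname{Sym}(q_j)$, which is a quasi-isomorphism. Hence $B'_j\to B_j$ is a quasi-isomorphism. Now take the union over $j$. $\square$

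### 4.3 Proof of Theorem B

If $X$ is flat $n$-geometric, in particular if it is $n$-Artin, then $H^{>n}(L_s)=0$ by Lemma 2.2. If $X$ is Artin, then $L_s$ is $1$-pseudo-coherent by Lemma 4.1.

A $1$-pseudo-coherent complex is cohomologically bounded above. So it remains to prove two statements:

- if $H^{>n}(L_s)=0$, then $X$ is flat $n$-geometric;
- if moreover $L_s$ is $1$-pseudo-coherent, then $X$ is $n$-Artin.

**Case (M).** The map $\rho$ sends $F^{(r)}(E)$ into $Q\otimes\operatorname{Sym}^rV$. By (1), the algebra $B$ of Lemma 2.1 satisfies (3) for $S=k$ and the decomposition induced by the $E'_j$. Its complex $L$ is $L_s$. Apply Propositions 4.2 and 3.2.

**Case (C).** Here $P$ has no weight grading, so we use the grading of $Q$ to produce one.

*Step 1: replace $Q$ by $Q^{\leq 0}$.* Let $B^-$ represent $\underline{\operatorname{Map}}(P,Q^{\le0})$. The inclusion of non-positively graded $\mathcal O$-algebras into all dg $\mathcal O$-algebras is left Quillen, with right adjoint $\tau^{\le0}$. For ordinary $A$ we have $\tau^{\le0}(Q\otimes A)=Q^{\le0}\otimes A$. Since $E$ lies in degrees $\le0$, it follows that
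$$t_0X\simeq t_0\operatorname{Spec}B^-.$$

Let $L_s^-$ be the cotangent complex of $B^-$ at $s$. The map $L_s\to L_s^-$ is surjective. Its kernel is spanned by $E\otimes_G(Q^{>0})^\vee$, which lies in degrees $\le-1$. So each of our hypotheses on $L_s$ passes to $L_s^-$.

*Step 2: introduce weights.* For $t\in k^\times$, multiplication by $t^w$ on $Q^{-w}$ is an automorphism of the dg algebra $Q^{\le0}$. This holds because $d_Q=0$ and $\mathcal O$ lies in degree $0$. Hence the differential of $B^-$ preserves the weight grading in which
$$V_w=\bigoplus_cE(c)\otimes_{G_c}(Q(c)^{-w})^\vee$$
has weight $w\ge0$.

The weight-zero subalgebra $B_0=\operatorname{Sym}V_0$ lies in degrees $\le0$ and represents $\underline{\operatorname{Map}}(P,Q^0)$. In particular $H^0B_0=S$. The map $B_0\to B^-$ is a cell extension.

*Step 3: change the base.* Put $\widetilde B=B^-\otimes_{B_0}S$. The map $\operatorname{Spec}S\to\operatorname{Spec}B_0$ is an equivalence on $t_0$, so
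$$t_0\operatorname{Spec}\widetilde B\simeq t_0X .$$
The algebra $\widetilde B$ is a cell extension of $S$ with generators $V_w$ for $w\ge1$. It satisfies (3) because its differential preserves weight. Its complex $L$ is the positive-weight summand of $L_s^-$, so it inherits our hypotheses.

By Propositions 4.2 and 3.2, $\operatorname{Spec}\widetilde B$ is flat $n$-geometric. Hence $X$ has $D_n$, and $X$ is flat $n$-geometric by Proposition 3.2. If $L_s$ is also $1$-pseudo-coherent, the same propositions show that $\operatorname{Spec}\widetilde B$ is $n$-Artin. Then $t_0X$ is $n$-Artin, and so is $X$ by Lemma 2.3. $\square$

## 5. Applications

### 5.1 Proof of Corollary C

The hypotheses give $V^{>n}=0$, and only $E^{>-n}$ contributes to $V^{>0}$. So Theorem A(2) proves part 1 and the first assertion of part 2.

Now let $P$ be a minimal properad with $E^{-j}$ infinite-dimensional for some $0\le j<n$. Let $N(m,l)$ be the regular representation of $\Sigma_m\times\Sigma_l$. Let $Q=I\oplus N[n]$ be the trivial square-zero extension of the unit properad. Then $L_s=V$ has zero differential and contains a copy of $E^{-j}$ in degree $n-j>0$. By Theorem B, $X$ is not Artin.

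For part 3, let $F_2$ be the free group of rank two. Let $\Gamma$ be the kernel of the map $F_2\times F_2\times F_2\to\mathbb Z$ sending all six generators to $1$. This group is finitely presented [St], [Bi].

By Shapiro's lemma, $H_3(\Gamma;k)=H_3(F_2^3;k[t^{\pm1}])$. After tensoring with $k(t)$, the Künneth formula identifies this with $H_1(F_2;k(t))^{\otimes3}\cong k(t)$. So $H_3(\Gamma;k)$ is infinite-dimensional over $k$.

Regard the group algebra $k\Gamma$ as a properad in arity $(1,1)$, and let $P$ be its bar-cobar resolution. Let $Q=k\oplus k[3]$ be the square-zero algebra in the same arity, and let $x:P\to k\subset Q$ be the augmentation.

The complex of indecomposables of $P$ is the shifted reduced bar complex. Its cohomology in degree $-j$ is $H_{j+1}(\Gamma;k)$. The complex $L_x$ is the direct sum of this complex and its shift by $[-3]$. Therefore
$$H^1(L_x)=H_3(\Gamma;k),$$
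and Lemma 4.1(1) and (3) finish the proof. $\square$

### 5.2 Proof of Corollary D

Put $W_1=W[1]$ and $W_2=W^\vee[1]$. A homogeneous basis vector $x\in W$ gives $\bar x\in W_1$ of degree $|x|-1$ and $x^*\in W_2$ of degree $-|x|-1$.

We use the known minimal models: [LV] for the three operads, [Ma], [MV] for associative bialgebras, [Va] for Lie bialgebras, and [CMW] for involutive Lie bialgebras. In each case $L_s=V$ has zero differential, and $V[3]$ is the direct sum of the following spaces.

| Structure | Summands | Range |
|---|---|---|
| $A_\infty$ | $W_1^{\otimes m}\otimes W_2$ | $m\ge2$ |
| $C_\infty$ | $\operatorname{Lie}^m(W_1)\otimes W_2$ | $m\ge2$ |
| $L_\infty$ | $\operatorname{Sym}^mW_1\otimes W_2$ | $m\ge2$ |
| associative bialgebra | $W_1^{\otimes m}\otimes W_2^{\otimes l}$ | $m,l\ge1$, $m+l\ge3$ |
| Lie bialgebra | $\operatorname{Sym}^mW_1\otimes\operatorname{Sym}^lW_2$ | $m,l\ge1$, $m+l\ge3$ |
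| involutive Lie bialgebra | $(\operatorname{Sym}^mW_1\otimes\operatorname{Sym}^lW_2)[2g]$ | $m,l\ge1$, $g\ge0$, $m+l+2g\ge3$ |

By Theorem B, we must decide when $V^{>0}$ is finite-dimensional and when $V$ is bounded above.

Call a basis vector of $W_1$ or $W_2$ *repeatable* if it occurs with unbounded multiplicity in nonzero monomials. In tensor powers every basis vector is repeatable. In symmetric powers exactly the even ones are. For the three operads, no vector of $W_2$ is repeatable.

If all repeatable vectors have negative degree, then $V^{>0}$ is finite-dimensional. If they all have degree $\le0$, then $V$ is bounded above.

Outside the $C_\infty$ case, both converses hold. If $\bar x$ is repeatable, the elements $\bar x^m\otimes x^*$ are nonzero and have degree $1+(m-1)|\bar x|$ in $V$. If $x^*$ is repeatable, the elements $\bar x\otimes(x^*)^l$ are nonzero and have degree $1+(l-1)|x^*|$.

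In the $C_\infty$ case, $V$ is finite-dimensional if $\dim W\le1$. Otherwise, given $x$, choose a basis vector $z\ne x$. The elements $\operatorname{ad}(\bar x)^r(\bar z)\otimes z^*$ are nonzero and have degree $1+r|\bar x|$, so both converses hold again.

Expressing these conditions in terms of $|x|$ gives the table in Corollary D. $\square$

## 6. The hypotheses of Theorem B are needed

**Proposition 6.1.** *There are pairs $(P,Q)$ with $H^{>0}(\mathbb L)=0$ for which $X$ is not Artin. One can arrange either that $Q$ has zero differential, or that $E$ lies in degrees $\le0$ and $Q$ in degrees $[-1,0]$.*

*Proof.* Let $B_1=k[x,y,c,a,b,e]$, where $|c|=1$, $|e|=-1$, and the other generators have degree $0$. Let $x,y,c$ be closed, and set
$$da=-yc,\qquad db=xc,\qquad de=1-xa-yb .$$
We claim that $\operatorname{Spec}B_1=\mathbb A^2\smallsetminus0$. This is a form of the familiar identification $SL_2/\mathbb G_a=\mathbb A^2\smallsetminus 0$.

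Given $x,y\in A^0$, let $K=A[\alpha,\beta]$ be the Koszul algebra, with $d\alpha=x$ and $d\beta=y$. The remaining equations say that
$$d(e+a\alpha+b\beta-c\alpha\beta)=1\quad\text{or}\quad d(e+a\alpha+b\beta+c\alpha\beta)=1,$$
according to the sign chosen for $c$; with the signs above it is the second. So the fibre of $\operatorname{Spec}B_1\to\mathbb A^2$ over $(x,y)$ is the space of nullhomotopies of $1\in K$. This space is empty unless $x$ and $y$ generate the unit ideal of $H^0A$. If they do, then $K$ is acyclic and the space is contractible. This proves the claim.

*First example.* Let $\mathcal O$ be the unital commutative operad and $Q=k$. Let $P=B$ be the tensor product of countably many copies of $B_1$. Then
$$X=(\mathbb A^2\smallsetminus0)^{\mathbb N}.$$
The differentials of the $x$'s and $y$'s span a free submodule of $\mathbb L$ in degree $0$. The quotient is a sum of shifted Koszul complexes on unimodular pairs, so it is acyclic. Hence $H^{>0}(\mathbb L)=0$.

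The stack $t_0X$ is a sheaf of sets with closed diagonal, covered by the affine scheme $\operatorname{Spec}R$. If it were Artin, it would be a quasi-compact separated algebraic space. The cohomology of its structure sheaf would then vanish in large degrees [SP, Tag 072B].

However, $t_0X$ has $(\mathbb A^2\smallsetminus0)^N$ as a retract for every $N$. By the Künneth formula, the structure sheaf of this retract has nonzero $H^N$. So $X$ is not Artin.

*Second example.* Let $\mathcal O$ have colours $1,2,3$. Its generators are a constant $u$ of colour $3$, a unary operation $f:3\to2$, and a binary operation $(1,2)\to2$ written $x\cdot a$. Its relations are
$$f(u)=0,\qquad x\cdot(y\cdot a)=y\cdot(x\cdot a).$$
Let $Q(1)=k$ act by scalars on $Q(2)=k[1]$. Let $Q(3)$ have basis $h',u$ with $dh'=u$, and let $f(h')$ generate $Q(2)$.

Let $P$ have a generator $h$ of colour $3$ and degree $-1$, with $dh=u$. Add countably many copies of the following generators:

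- closed generators $x,y$ of colour $1$ and degree $0$;
- generators $c,a,b,e$ of colour $2$ and degrees $0,-1,-1,-2$, with
$$dc=0,\quad da=-y\cdot c,\quad db=x\cdot c,\quad de=f(h)-x\cdot a-y\cdot b .$$

By (1), the generator $h$ contributes a subalgebra $k[\eta,\zeta]$ to the representing algebra, with $|\eta|=0$ and $d\zeta=1-\eta$. Up to signs of generators, each of the countably many copies contributes the equations of $B_1$ with $\eta$ in place of $1$. The map $k[\eta,\zeta]\to k$ sending $\eta$ to $1$ is a quasi-isomorphism. So the representing algebra is quasi-isomorphic to that of the first example, and the same conclusions hold. $\square$

## References

- **[AG]** B. Antieau, D. Gepner, *Brauer groups and étale cohomology in derived algebraic geometry*, Geom. Topol. 18 (2014).
- **[BG]** K. Behrend, E. Getzler, *Geometric higher groupoids and categories*, arXiv:1508.02069.
- **[Be]** B. Benzeghli, *Géométricité artinienne de l'∞-champs des éléments de Maurer–Cartan*, arXiv:1210.0192.
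- **[BKR]** Yu. Berest, G. Khachatryan, A. Ramadoss, *Derived representation schemes and cyclic homology*, Adv. Math. 245 (2013).
- **[Bi]** R. Bieri, *Homological dimension of discrete groups*, Queen Mary College Mathematics Notes, 1976.
- **[CMW]** R. Campos, S. Merkulov, T. Willwacher, *The Frobenius properad is Koszul*, Duke Math. J. 165 (2016).
- **[CK]** I. Ciocan-Fontanine, M. Kapranov, *Derived Hilbert schemes*, J. Amer. Math. Soc. 15 (2002).
- **[F]** B. Fresse, *Props in model categories and homotopy invariance of structures*, Georgian Math. J. 17 (2010).
- **[H]** V. Hinich, *Rectification of algebras and modules*, Doc. Math. 20 (2015).
- **[LV]** J.-L. Loday, B. Vallette, *Algebraic operads*, Springer, 2012.
- **[Ma]** M. Markl, *A resolution (minimal model) of the PROP for bialgebras*, J. Pure Appl. Algebra 205 (2006).
- **[MV]** S. Merkulov, B. Vallette, *Deformation theory of representations of prop(erad)s I, II*, J. Reine Angew. Math. 634, 636 (2009).
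- **[Mo]** L. Monier, *A note on linear stacks*, arXiv:2103.06555.
- **[Mu]** F. Muro, *Moduli spaces of algebras over non-symmetric operads*, arXiv:1112.5146.
- **[Po]** A. Polishchuk, *Moduli of curves as moduli of $A_\infty$-structures*, arXiv:1312.4636.
- **[SP]** *The Stacks Project*.
- **[St]** J. Stallings, *A finitely presented group whose 3-dimensional integral homology is not finitely generated*, Amer. J. Math. 85 (1963).
- **[TVa]** B. Toën, M. Vaquié, *Moduli of objects in dg-categories*, Ann. Sci. École Norm. Sup. 40 (2007).
- **[TV]** B. Toën, G. Vezzosi, *Homotopical algebraic geometry II: geometric stacks and applications*, Mem. Amer. Math. Soc. 193 (2008).
- **[Va]** B. Vallette, *A Koszul duality for props*, Trans. Amer. Math. Soc. 359 (2007).
- **[Y1]** S. Yalin, *Moduli stacks of algebraic structures and deformation theory*, arXiv:1411.5177.
- **[Y2]** S. Yalin, *Moduli spaces of (bi)algebra structures in topology and geometry*, arXiv:1611.03662.
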